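\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}
\title{Strong gravitational lensing determines a rotating regular black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we solve the inverse problem of strong gravitational lensing for Kerr-like black holes with an unknown mass function $m(r)$. We assume the weak and strong energy conditions on the exterior equatorial plane and the instability of spherical photon orbits. We prove that the Minkowski-core, Bardeen and Hayward black holes satisfy these assumptions up to extremality. For any off-axis observer, the time delays and rotations between high-order images, together with one demagnification exponent, uniquely fix the spin, the inclination and $m(r)$ on the visible photon shell. One angular separation then fixes the distance. We also prove an inequality between the demagnification and the rotation that contains no mass, spin, distance or inclination, and is saturated only if the geometry is Kerr outside the polar photon orbit. For Minkowski cores, the equatorial asymptotic image positions and leading same-side time delays are always reproduced exactly by some Kerr black hole, whereas our inequality is strict with an explicit gap. All results are analytic and nonperturbative, and apply equally to M87* and SgrA*.
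\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gravitational waves from binary mergers \cite{LIGO} and the images of M87* and SgrA* \cite{EHT} agree with the Kerr geometry, but they do not yet exclude its competitors. Among these are the regular black holes, in which the central singularity is replaced by a de Sitter core \cite{Bardeen,Hayward} or a Minkowski core \cite{LingWu1}. Their rotating versions \cite{BambiModesto,LingWu2} belong to the G\"urses--G\"ursey family \cite{GG}, where the Kerr mass becomes a function $m(r)$.

Strong gravitational lensing probes this function close to the horizon. The relativistic images were studied in \cite{VE}, and their positions, magnifications and time delays were obtained analytically in \cite{Bozza,BozzaMancini}. For a general line of sight, successive images are governed by three critical parameters, namely a demagnification exponent, a rotation and a time delay \cite{Johnson,GL}, which may be accessible through photon ring autocorrelations \cite{Hadar}. These parameters were extended to separable non-Kerr metrics in \cite{Salehi,Walia,Yan1,Yan2}.

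For two rotating Minkowski-core black holes, Guo et al.\ \cite{Guo} evaluated the equatorial lensing observables numerically. They compared them with those of the Kerr black hole of the same mass and spin, and identified the time delay as the most promising discriminator. Further work on lensing by regular black holes and its degeneracies includes \cite{Liu,Hsiao}. An observer, however, does not know in advance the precise mass, spin, distance and inclination, nor the form of $m(r)$.

Several results bear on this difficulty. Within the Kerr family, a segment of the critical curve determines the spin and the inclination \cite{Hioki}. For several explicit non-Kerr families, Walia et al.\ \cite{Walia} found numerically that the rotation is an approximate measure of spin and that the demagnification exponent does not exceed $\pi$. Bounds on lensing observables from energy conditions were proved for static black holes in \cite{WGC}, and the polar exponent was related to curvature in \cite{SB}. Closest to our work, Yan, Li and Yue \cite{Yan1,Yan2} computed first-order departures from Kerr at fixed mass and spin. They also recovered the optical functions on the photon shell from the critical curve, provided that the mass, spin, inclination and screen calibration are specified.

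The aim of this paper is to remove this prior information. Our main result, Result \ref{res:main}, is that the lensing data determine the spin, the inclination, the distance and the function $m(r)$ simultaneously. It needs no parametrization of $m(r)$ and no expansion about Kerr. We also obtain a test of the Kerr geometry that is free of parameters (Result \ref{res:test}), and show that every Minkowski-core black hole fails it by an explicit margin (Result \ref{res:core}). In contrast, the asymptotic image positions and same-side delays of \cite{Guo} can never exclude Kerr by themselves (Result \ref{res:twin}).

The paper proceeds as follows. Section \ref{sec:bh} defines the class of black holes and shows that it contains the regular models. Section \ref{sec:lensing} analyzes the photon shell. In section \ref{sec:obs} we invert the observables and apply the results to supermassive black holes. We conclude in section \ref{sec:end}. We use geometrized units.

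\section{Rotating regular black holes}\label{sec:bh}

We consider the metric
\begin{equation}\label{metric}
ds^2=-\Big(1-\frac{2mr}{\Sigma}\Big)dt^2-\frac{4amr\sin^2\theta}{\Sigma}dt\,d\phi+\frac{\Sigma}{\Delta}dr^2+\Sigma\, d\theta^2+\Big(r^2+a^2+\frac{2a^2mr\sin^2\theta}{\Sigma}\Big)\sin^2\theta\, d\phi^2,
\end{equation}
where $m=m(r)$, $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2rm+a^2$ and $a>0$. The black holes with Minkowski core \cite{LingWu1,LingWu2} have
\begin{equation}\label{core}
m(r)=Me^{-(\ell/r)^n},\qquad \ell^n=g^nM^\gamma,\qquad n\ge2 .
\end{equation}
The cases treated in \cite{Guo} are $(\gamma,n)=(2/3,2)$ and $(1,3)$. The Bardeen and Hayward mass functions are $Mr^3/(r^2+\ell^2)^{3/2}$ and $Mr^3/(r^3+\ell^3)$.

We always assume an event horizon $r_h>0$, possibly degenerate, so that $\Delta(r_h)=0$ and $\Delta>0$ for $r>r_h$. We call the black hole \emph{admissible} if $m$ is smooth and bounded on $[r_h,\infty)$ and, for $r>r_h$,
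\begin{align}
&m'\ge0\ge m'',\label{EC}\\
&Y\equiv r\Delta'^2+2\Delta\Delta'-2r\Delta\Delta''>0 .\label{unst}
\end{align}
On the equatorial plane, the effective density and pressures of Eq.~\eqref{metric} are $8\pi\rho=-8\pi p_r=2m'/r^2$ and $8\pi p_\perp=-m''/r$ \cite{GG}. Thus Eq.~\eqref{EC} states the weak and strong energy conditions there. Eq.~\eqref{unst} makes every spherical photon orbit unstable, as we shall see. Nothing is assumed inside the horizon.

By Eq.~\eqref{EC}, $m\ge m(r_h)=(r_h^2+a^2)/2r_h>0$. Moreover $\Delta/r=r-2m+a^2/r$ is convex, and it vanishes at $r_h$ with slope $1-2m'-a^2/r_h^2\ge0$. Hence
\begin{equation}\label{basic}
r_h\ge a,\qquad 0<\Delta\le(r-r_h)\Delta'\quad\text{for } r>r_h .
\end{equation}

Let us verify that the three regular models are admissible whenever they have a horizon. The function $\nu=rm'/m$ is positive and decreasing, as Table \ref{tab:models} shows. At the horizon, $\Delta=0$ gives $2m>r$, and $\Delta'\ge0$ gives $m(1+\nu)\le r$. Therefore $\nu<1$ for all $r\ge r_h$. Then $r^2m''/m=\nu^2-\nu+r\nu'<0$, which proves Eq.~\eqref{EC}. It follows that $\Delta'\ge0$ in the whole exterior, so $m'=\nu m/r\le\nu/(1+\nu)<1/2$.

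\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Model & $r\nu'$ & $(rm)''/m'$ & $r(rm)'''/m'$\\
\hline
Minkowski core & $-n\nu$ & $\nu+1-n$ & $n^2-1-3n\nu+\nu^2$\\
Bardeen & $-2\nu(1-\nu/3)$ & $5\nu/3-1$ & $3-10\nu+35\nu^2/9$\\
Hayward & $-3\nu(1-\nu/3)$ & $2\nu-2$ & $8-18\nu+6\nu^2$\\
\hline
\end{tabular}
\caption{Derivatives of the mass functions in terms of $\nu=rm'/m$.}
\label{tab:models}
\end{table}

For $0\le\nu\le1$, the entries for $(rm)''/m'$ are at most $2/3$, and those for $r(rm)'''/m'$ are at least $-4$. Hence $\Delta''=2-2(rm)''>4/3$ and $r(rm)'''>-2$. Integrating $(\Delta'^2)'=2\Delta'\Delta''$ from the horizon gives $\Delta'^2\ge8\Delta/3$, and so
\begin{equation}
Y'=3\Delta'^2+4\Delta\, r(rm)'''>0 .
\end{equation}
Since $Y(r_h)\ge0$, Eq.~\eqref{unst} follows. The Kerr and Kerr--Newman black holes, for which $(rm)''=0$, are admissible as well. For the Minkowski core we have $(rm)''\le0$, and the same integration gives the stronger inequality
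\begin{equation}\label{four}
\Delta'^2\ge4\Delta .
\end{equation}

\section{Strong gravitational lensing at arbitrary inclination}\label{sec:lensing}

In this section, we derive the properties of the photon shell of an admissible black hole on which the inversion rests.

\subsection{Null geodesics and the photon shell}

Let $\xi$ and $\eta$ be the energy-rescaled angular momentum and Carter constant of a photon, and put
\begin{equation}
P=r^2+a^2-a\xi,\qquad \Lambda=\eta+\xi^2-a^2,\qquad Q=\eta+(\xi-a)^2=\Lambda+2a^2-2a\xi .
\end{equation}
With a dot denoting the derivative in Mino time, the geodesic equations are \cite{Carter,Tsukamoto}
\begin{align}
\dot r^2&=R=P^2-Q\Delta=r^4-\Lambda r^2+2Qrm-a^2\eta,\label{R}\\
\dot\theta^2&=\Theta=Q-\Big(\frac{\xi}{\sin\theta}-a\sin\theta\Big)^2=\Lambda+a^2(1+\cos^2\theta)-\frac{\xi^2}{\sin^2\theta},\\
\dot\phi&=\frac{aP}{\Delta}-a+\frac{\xi}{\sin^2\theta},\qquad
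\dot t=\frac{(r^2+a^2)P}{\Delta}+a\xi-a^2\sin^2\theta .\label{tphi}
\end{align}
In terms of $z=\cos\theta$ we have $\dot z^2=\eta-\Lambda z^2-a^2z^4$. A ray with $\eta<0$ therefore has $\Lambda<0$ and $R>0$. A ray with $Q=0$ has $P=\Sigma$ and again $R>0$. Hence a spherical orbit, defined by $R=R'=0$, has $\eta\ge0$, $Q>0$ and
\begin{equation}\label{shell}
P=\frac{4r\Delta}{\Delta'},\qquad Q=\frac{16r^2\Delta}{\Delta'^2},\qquad \kappa^2\equiv\frac{R''}{2}=\frac{4rY}{\Delta'^2}>0 .
\end{equation}
Evaluating $rR'-R=0$ and $R''$ with the last form in Eq.~\eqref{R}, we also find
\begin{equation}\label{Lk}
\Lambda=3r^2+2Qm'+\frac{a^2\eta}{r^2}>0,\qquad
\kappa^2=3r^2-\frac{a^2\eta}{r^2}+Qrm''\le3r^2 .
\end{equation}

Eq.~\eqref{shell} defines $\xi=(r^2+a^2-P)/a$ and $Q$ as functions of $r>r_h$. Differentiating $R=R'=0$ along this family gives
\begin{equation}\label{along}
\frac{dr}{d\xi}=-\frac{2ar}{\kappa^2},\qquad \frac{dQ}{d\xi}=-\frac{2aQ}{P},\qquad \frac{dP}{d\xi}=-a\Big(1+\frac{4r^2}{\kappa^2}\Big).
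\end{equation}
By Eq.~\eqref{basic}, $P\to0$ at the horizon. At large $r$, both $m$ and $rm'$ are bounded, so $\xi\sim-r^2/a$ and $Q\sim4r^2$. Thus $\xi$ decreases strictly from $(r_h^2+a^2)/a$ to $-\infty$. At fixed $\xi$, the radial derivative of $P/\sqrt\Delta$ has the sign of $\xi-\xi(r)$. The orbit is therefore the global minimum of $P/\sqrt\Delta$, and no potential barrier separates it from infinity.

Exactly one orbit has $\xi=0$. We call it the polar orbit and label it by a subscript $0$. We write
\begin{equation}\label{b}
b=\sqrt{Q_0}=\min_{r>r_h}\frac{r^2+a^2}{\sqrt\Delta}>a .
\end{equation}

A distant observer at inclination $0<i\le\pi/2$ sees an orbit at the screen positions $(-\xi/\sin i,\pm\sqrt{\Theta(i)})$, provided that
\begin{equation}\label{visible}
\sqrt Q\ge\Big|\frac{\xi}{\sin i}-a\sin i\Big| .
\end{equation}
Since $d\sqrt Q/d\xi=-a/\sqrt\Delta$, the left side is decreasing and concave in $\xi$, while the right side is convex. The visible orbits therefore form an interval of $\xi$, with $\xi=0$ in its interior. Its lower endpoint $\xi_-<0$ is finite and saturates Eq.~\eqref{visible}. An observer on the axis sees only the polar orbit.

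\subsection{Demagnification, rotation and time delay}

Below, $\theta$ integrals run between consecutive polar turning points. The critical parameters are \cite{GL,Salehi}
\begin{equation}\label{crit}
\lambda=\kappa G,\qquad \tau=\int\frac{\dot t\,d\theta}{\sqrt\Theta},\qquad \delta=\int\frac{\dot\phi\,d\theta}{\sqrt\Theta}-\pi\,{\rm sgn}\,\xi,\qquad\text{with}\quad G=\int\frac{d\theta}{\sqrt\Theta}.
\end{equation}
In the limit of high image order, each further half orbit demagnifies an image by $e^{-\lambda}$, delays it by $\tau$ and advances its azimuth by $\pi+\delta$ modulo $2\pi$. Our $\lambda$ and $\pi+\delta$ are called $\gamma$ and $\delta$ in \cite{GL}. Equatorial orbits are included by continuity, and on them the strong deflection coefficient of \cite{Bozza,Guo} is $\bar a=|\delta+\pi\,{\rm sgn}\,\xi|/\lambda$.

We factorize $a^2\dot z^2=(U-a^2z^2)(V+a^2z^2)$, where $V-U=\Lambda$ and $UV=a^2\eta$. Then $V\ge\Lambda$, and $0\le U\le a^2$ because $\eta-\Lambda-a^2=-\xi^2\le0$. The substitution $az=\sqrt U\cos\chi$ gives
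\begin{equation}\label{G}
G=\int_0^\pi\frac{d\chi}{\sqrt{V+U\cos^2\chi}},\qquad
G_2\equiv\int\frac{z^2d\theta}{\sqrt\Theta}=\frac{\eta}{V}\int_0^\pi\frac{\cos^2\chi\,d\chi}{\sqrt{V+U\cos^2\chi}} .
\end{equation}
In particular $G\le\pi/\sqrt\Lambda$, so Eq.~\eqref{Lk} implies
\begin{equation}\label{pi}
\frac{\lambda^2}{\pi^2}\le1-\frac{2a^2\eta}{\Lambda r^2}-\frac{Q}{\Lambda}(2m'-rm'')\le1 .
\end{equation}

To relate $\tau$ and $\delta$, we introduce the angular action
\begin{equation}
J(a,\xi,\Lambda)=\pi|\xi|+\int\sqrt\Theta\,d\theta ,
\end{equation}
whose partial derivatives are
\begin{equation}\label{J1}
J_\Lambda=\frac G2,\qquad J_a=a(G+G_2),\qquad J_\xi=\pi\,{\rm sgn}\,\xi-\int\frac{\xi\,d\theta}{\sin^2\theta\sqrt\Theta}.
\end{equation}
At $a=0$ one has $J=\pi\sqrt\Lambda$. Integrating $J_a$ from there with Eq.~\eqref{G} shows that $J$ is smooth across $\xi=0$.

On a spherical orbit $\Delta=P^2/Q$, and Eq.~\eqref{tphi} gives $\dot t-\xi\dot\phi=\Theta$. Hence
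\begin{equation}\label{td}
\tau=J+\xi\delta,\qquad \delta=aG\Big(\frac QP-1\Big)-J_\xi .
\end{equation}
By Eq.~\eqref{along}, $\Lambda_1\equiv d\Lambda/d\xi=-2a(Q/P-1)$ along the shell. Thus $\delta=-dJ/d\xi$ as a total derivative, and
\begin{equation}\label{firstlaw}
d\tau=\xi\,d\delta .
\end{equation}
This is the usual relation between actions and frequencies of an integrable system; see \cite{Yang} for the use of such actions on the Kerr photon shell. A second differentiation gives
\begin{equation}\label{twist}
\frac{d\delta}{d\xi}=\frac{a^2GQ}{P^2}\Big(\frac{4r^2}{\kappa^2}-1\Big)-\big(J_{\xi\xi}+2J_{\xi\Lambda}\Lambda_1+J_{\Lambda\Lambda}\Lambda_1^2\big).
\end{equation}
The first term is positive by Eq.~\eqref{Lk}. We now show that the Hessian in the second term is negative definite.

Regard $G$ and $G_2$ as functions of $(\eta,\Lambda)$ at fixed $a$, and put $A=-\partial_\eta G$ and $B=-\partial_\Lambda G$. The $\eta$ and $\Lambda$ derivatives of $2\int\sqrt{\eta-\Lambda z^2-a^2z^4}\,dz$ are $G$ and $-G_2$, so $\partial_\eta G_2=B$. Using $\eta=\Lambda+a^2-\xi^2$ in Eq.~\eqref{J1}, we obtain
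\begin{equation}
J_{\Lambda\Lambda}=-\frac{A+B}{2},\qquad J_{\xi\Lambda}=\xi A,\qquad J_{\xi a}=2a\xi(A-B).
\end{equation}
Since $J_\xi$ is dimensionless, $\xi J_{\xi\xi}+2\Lambda J_{\xi\Lambda}+aJ_{\xi a}=0$, and hence $J_{\xi\xi}=-2\Lambda A-2a^2(A-B)$. The chain rule gives $G_U=B-AV/a^2$ and $G_V=-B-AU/a^2$, and both are negative by Eq.~\eqref{G}. Therefore
\begin{equation}\label{Hess}
J_{\Lambda\Lambda}=\frac{(a^2-U)G_U+(a^2+V)G_V}{2(U+V)}<0,\qquad
J_{\xi\xi}J_{\Lambda\Lambda}-J_{\xi\Lambda}^2=\eta A^2+\Lambda AB-a^2B^2=a^2G_UG_V>0 .
\end{equation}
Thus $d\delta/d\xi>0$, and we have proved the following.

\begin{result}\label{res:convex}
For an admissible black hole, $\lambda\le\pi$ on the whole photon shell. The delay $\tau$ is a strictly convex function of the rotation $\delta$, with slope $\xi$. Its unique minimum is at the polar orbit, which is visible from every inclination.
\end{result}

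The bound $\lambda\le\pi$ is a rotating counterpart of the static result of \cite{WGC}, and it proves for this class what was observed numerically in \cite{Walia}. The convexity lets an observer identify the polar orbit as the place on the ring where the delay is shortest.

\subsection{The polar orbit}\label{sec:polar}

\subsubsection{Critical parameters}

We introduce the dimensionless variables
\begin{equation}
k=\frac ab,\qquad y=\frac{r_0^2}{b^2},\qquad p=\frac{P_0}{Q_0}=y+k^2 .
\end{equation}
Let $K$ and $E$ be the complete elliptic integrals of modulus $k$. Since $\Theta=b^2(1-k^2\sin^2\theta)$, Eqs.~\eqref{Lk}, \eqref{crit} and \eqref{td} reduce to (compare \cite{Salehi,Yan1})
\begin{equation}\label{polar}
\tau_0=2bE,\qquad \delta_0=2kK\,\frac{1-p}{p},\qquad \lambda_0^2=4K^2\big[\varphi+r_0m''(r_0)\big],\qquad \varphi\equiv3y-\frac{k^2(1-k^2)}{y}.
\end{equation}
From Eq.~\eqref{Lk} and $\Delta(r_0)=b^2p^2$ we also have
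\begin{equation}\label{ez}
\epsilon\equiv2m'(r_0)=1-2k^2-3y-\frac{k^2(1-k^2)}{y},\qquad
\zeta\equiv\frac{2m(r_0)}{r_0}=\frac{p(1-p)}{y}=2-4p-\epsilon .
\end{equation}
We regard $\delta_0$, $\varphi$, $\epsilon$ and $\zeta$ as functions of $(k,p)$.

The curvature of $\tau(\delta)$ at its minimum is a further observable. At $\xi=0$ we have $U=a^2$, $V=b^2-a^2$ and $J_{\xi\Lambda}=0$, so Eq.~\eqref{Hess} gives
\begin{equation}
J_{\Lambda\Lambda}=\frac{G_V}{2}=-\frac{E}{2b^3(1-k^2)},\qquad J_{\xi\xi}=2a^2G_U=-\frac{2(K-E)}{b}.
\end{equation}
We substitute these in Eq.~\eqref{twist}, and use $d^2\tau/d\delta^2=d\xi/d\delta$ and $4r_0^2/\kappa^2=16K^2y/\lambda_0^2$. The outcome is
\begin{equation}\label{C}
C\equiv\frac{\tau_0}{\delta_0^2\,(d^2\tau/d\delta^2)_0}
=\frac{E^2}{(1-k^2)K^2}+\frac{E}{K(1-p)^2}\left[\frac{16K^2y}{\lambda_0^2}-1+\sigma p^2\right],\qquad \sigma\equiv\frac{K-E}{k^2K}.
\end{equation}

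The function $\sigma$ is the mean of $\sin^2\chi$ with weight $(1-k^2\sin^2\chi)^{-1/2}$, so $0<\sigma<1$. Its derivative in $k^2$ is the covariance of $\sin^2\chi$ with an increasing function of $\sin^2\chi$, so $\sigma$ increases with $k$. The standard derivatives of $K$ and $E$ read
\begin{equation}\label{KE}
\frac{d\ln K}{dk^2}=\frac{1-\sigma}{2(1-k^2)},\qquad \frac{d\ln E}{dk^2}=-\frac{\sigma}{2(1-k^2\sigma)},\qquad\text{so}\qquad \frac{d\ln(E/K)}{dk^2}\ge-\frac{1}{2(1-k^2)} .
\end{equation}

\subsubsection{The allowed region}

The horizon and the energy conditions restrict $(k,p)$. First, $\zeta>0$ gives $p<1$, that is $y<1-k^2$. Eq.~\eqref{ez} then implies
\begin{equation}\label{ezb}
\epsilon<1-3p,\qquad \zeta>1-p ,
\end{equation}
and $\epsilon\ge0$ gives $p<1/3$.

Next, replace $m$ in $\Delta$ by its tangent line at $r_0$. This produces a polynomial of degree at most two, in which $r^2$ has coefficient $1-\epsilon$, and which has the same value and slope as $\Delta$ at $r_0$. It is positive at $r_0$, and nonpositive at $r_h$ because $m$ is concave. Its discriminant is therefore nonnegative, so $\Delta'^2\ge4(1-\epsilon)\Delta$ at $r_0$. By Eq.~\eqref{shell}, $\Delta'^2/\Delta=16y$ there. Hence $4y\ge1-\epsilon$, which by Eq.~\eqref{ez} means $(y-k^2)^2\ge k^2$, that is $y\ge k(1+k)$.

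Finally, at fixed $k$ the function $\epsilon$ decreases in $y$ for $y\ge k$, and it equals $1-4k(1+k)$ at $y=k(1+k)$. Thus $k(1+k)\le1/4$. Every admissible black hole therefore lies in the region
\begin{equation}\label{region}
\mathcal R:\qquad 0<k\le k_*=\frac{\sqrt2-1}{2},\qquad k+2k^2\le p\le\frac13 .
\end{equation}

\subsubsection{Curves of constant rotation}

At fixed $\delta_0>0$, the quantity $p=2kK/(\delta_0+2kK)$ increases with $k$. The condition $p\ge k+2k^2$ is equivalent to
\begin{equation}
\delta_0\le\frac{2K(1+k)(1-2k)}{1+2k}.
\end{equation}
The right side starts from $\pi$ at $k=0$ and decreases, because its logarithmic derivative is at most $k/(1-k^2)+1/(1+k)-4/(1-4k^2)<0$. This has two consequences. First, $0<\delta_0<\pi$, which removes the $2\pi$ ambiguity of the continuous function $\delta$. Second, each condition in Eq.~\eqref{region} is an upper bound on $k>0$, so a level set of $\delta_0$ in $\mathcal R$ is a single connected arc.

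We parametrize this arc by $p$ and put $\mu=d(k^2)/dp$. In $\mathcal R$ we have $p(1-p)\ge k(1+k)(1-4k^2)$, so
\begin{equation}\label{mu}
0<\mu=\frac{2k^2}{(1+d\ln K/d\ln k)\,p(1-p)}\le\frac{2k}{(1+k)(1-4k^2)}\le\frac{1}{2(1+k_*)}<\frac12 .
\end{equation}
In particular $dy/dp=1-\mu>0$. Using $y\ge k(1+k)$ and Eq.~\eqref{mu}, we find $\varphi>0$ and
\begin{align}
\frac{d\epsilon}{dp}&=-2\mu-\Big[3-\frac{k^2(1-k^2)}{y^2}\Big](1-\mu)-\frac{(1-2k^2)\mu}{y}<0,\label{deps}\\
\frac{d\varphi}{dp}&\ge3-\mu\Big(3+\frac1y\Big)\ge\frac{1-3k^2-12k^2(1+k)^2}{(1+k)^2(1-4k^2)}>0 .\label{dphi}
\end{align}
The last step uses $12k^2(1+k)^2\le3/4$ and $3k^2<1/4$. In summary, as $p$ increases along an arc of constant $\delta_0$, the quantities $k$, $y$ and $\varphi$ increase strictly and $\epsilon$ decreases strictly.

\section{Lensing observables of supermassive black holes}\label{sec:obs}

We now ask what the observables reveal when the parameters of the lens are unknown. We begin with the equatorial observables, and then turn to the full ring.

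\subsection{Degeneracy of the equatorial observables}

Let $u_+$ and $u_-$ be the magnitudes of the prograde and retrograde critical impact parameters in the equatorial plane. The asymptotic image positions and the leading same-side delays evaluated in \cite{Guo} are \cite{Bozza,BozzaMancini}
\begin{equation}
\theta_\infty^\pm=\frac{u_\pm}{D_{OL}},\qquad \Delta T_{2,1}^\pm=2\pi u_\pm ,
\end{equation}
where $D_{OL}$ is the distance to the lens. An incoming ray has no turning point exactly when $P>\sqrt{Q\Delta}$ throughout the exterior. With $Q=(\xi-a)^2$ this gives
\begin{equation}\label{upm}
\frac{1}{u_\pm\mp a}=\max_{r\ge r_h}\frac{\sqrt\Delta\pm a}{r^2}.
\end{equation}
For the Minkowski core, raising $g$ at fixed $M$ and $a$ raises $\Delta$ and lowers $r_h$. Hence $\theta^\pm_\infty$ and $\Delta T^\pm_{2,1}$ decrease with $g$. This proves, for all parameters, a trend found numerically in \cite{Guo}. However, the whole shift can be absorbed in the Kerr mass and spin, as we now show.

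For $\eta=0$ we have $R|_{\xi=-u}-R|_{\xi=u}=8aurm>0$, so $u_-\ge u_+$. Eq.~\eqref{four} gives $\sqrt\Delta\ge r-r_h$. Taking $r=2(r_h+a)$ in Eq.~\eqref{upm}, we get $u_-\le4r_h+3a$.

Since $m\ge m_h\equiv m(r_h)$, the function $\Delta$ is at most that of the Kerr black hole with parameters $(m_h,a)$, whose outer horizon is also $r_h$ by Eq.~\eqref{basic}. Write $a=m_h\cos\psi$ and $r_h=m_h(1+\sin\psi)$, with $0\le\psi<\pi/2$. Eq.~\eqref{upm} and the known Kerr value \cite{Chandra} give
\begin{equation}
\frac{u_+}{m_h}\ge6\cos\frac{\pi-\psi}{3}-\cos\psi=\Big(3\cos\frac\psi3-\cos\psi\Big)+3\sqrt3\sin\frac\psi3\ge2+\sqrt3\sin\psi .
\end{equation}
Here the term in parentheses increases from $2$, and $3\sin(\psi/3)\ge\sin\psi$. Therefore $\frac72u_+\ge m_h(7+4\sin\psi)\ge4r_h+3a\ge u_-$. In the Kerr family, $u_-/u_+$ runs continuously from $1$ to $7/2$, and the mass rescales both $u_\pm$. We conclude as follows.

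\begin{result}\label{res:twin}
For every black hole with the Minkowski core \eqref{core}, there is a Kerr black hole which, at the same distance, has exactly the same $\theta_\infty^+$, $\theta_\infty^-$, $\Delta T_{2,1}^+$ and $\Delta T_{2,1}^-$.
\end{result}

\subsection{Reconstruction of the black hole}

Suppose now that the pairs $(\delta,\tau)$ are known around the ring of an admissible black hole, together with $\lambda$ at the point of shortest delay. By Result \ref{res:convex}, these data supply $\tau_0$, $\delta_0$, $\lambda_0$ and $C$. We recover the lens in four steps.

\emph{Spin.} The point $(k,p)$ lies on the arc in $\mathcal R$ selected by $\delta_0$. Consider the right side of Eq.~\eqref{C} along this arc, with $\lambda_0$ held at its measured value. The first term is nondecreasing in $p$, by Eq.~\eqref{KE}. The factor in front of the bracket increases, because Eqs.~\eqref{KE} and \eqref{mu} give
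\begin{equation}
\frac{d}{dp}\ln\frac{E}{K(1-p)^2}\ge\frac{2}{1-p}-\frac{\mu}{2(1-k^2)}>0 .
\end{equation}
The bracket increases too, since $K$, $y$, $\sigma$ and $p$ all do. The right side is thus strictly increasing on the sub-arc where the bracket is positive. Every admissible black hole with the given data lies on this sub-arc, because $16K^2y/\lambda_0^2=4r_0^2/\kappa^2\ge4/3$. Hence Eq.~\eqref{C} fixes $(k,p)$ uniquely, and
\begin{equation}\label{spin}
b=\frac{\tau_0}{2E},\qquad a=kb .
\end{equation}

\emph{Mass function.} At each point of the measured curve, $\xi=d\tau/d\delta$. The equation $J(a,\xi,\Lambda)=\tau-\xi\delta$ determines $\Lambda$, since $J_\Lambda>0$. This gives $Q$, and the second relation in Eq.~\eqref{td} gives $P$. Then
\begin{equation}\label{mass}
r=\sqrt{P-a^2+a\xi},\qquad m(r)=\frac{r^2+a^2-P^2/Q}{2r}.
\end{equation}
This step, in which $a$ is already known, parallels the recovery of the optical functions from the critical curve in \cite{Yan2}.

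\emph{Inclination.} The end of the curve with the smallest $\delta$ gives $\xi_-$ and $Q_-=Q(\xi_-)$. Equality in Eq.~\eqref{visible} reads $a\sin^2i-\sqrt{Q_-}\sin i+|\xi_-|=0$. The two roots have sum $\sqrt{Q_-}/a>b/a>2$, so the larger root exceeds $1$. Therefore
\begin{equation}\label{incl}
\sin i=\frac{\sqrt{Q_-}-\sqrt{Q_--4a|\xi_-|}}{2a}.
\end{equation}

\emph{Distance.} The shortest delay occurs at two points of the ring, with screen positions $(0,\pm\sqrt{b^2-a^2\sin^2i})$. If their angular separation is $\vartheta$, then
\begin{equation}\label{dist}
D_{OL}=\frac{2\sqrt{b^2-a^2\sin^2i}}{\vartheta}.
\end{equation}

This establishes our main result.

\begin{result}\label{res:main}
Let two admissible black holes be observed at inclinations in $(0,\pi/2]$. Suppose that they have the same curve $\tau(\delta)$ and the same exponent $\lambda$ at its minimum. Then they have the same spin $a$, the same inclination, the same interval of visible orbit radii, and the same function $m(r)$ on that interval. If $\vartheta$ also agrees, they are at the same distance. These quantities are given by Eqs.~\eqref{spin}--\eqref{dist}.
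\end{result}

The first two steps need only an arbitrarily short piece of the curve around its minimum. If $m$ is analytic for $r>0$, this piece determines the whole metric. In particular, for $\ell>0$ the Minkowski-core, Bardeen and Hayward black holes can imitate neither Kerr nor one another, whatever their parameters. For a Minkowski core, the data fix $M$, $a$, $\ell$ and the exponent $n$.

\subsection{A parameter-free test of the Kerr geometry}

Testing Kerr requires much less than the full reconstruction. For a Kerr black hole $\epsilon=0$ and $m''=0$, so Eqs.~\eqref{polar} and \eqref{ez} become
\begin{equation}\label{kerr}
k^2=\frac{p(1-3p)}{2(1-2p)},\qquad \delta_0=2kK\frac{1-p}{p},\qquad \lambda_{\rm Kerr}^2=4K^2\,\frac{6p(1-p)-1}{1-2p}.
\end{equation}
The Schwarzschild limit has $p=1/3$ and $\delta_0=0$. The extremal black hole has $b=2r_0=2(1+\sqrt2)M$, so $p=1-1/\sqrt2$, $k=k_*$, and $\delta_0$ takes the value
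\begin{equation}
\delta_*=K(k_*)\approx1.588 .
\end{equation}
By Eq.~\eqref{deps}, an arc of constant $\delta_0$ has at most one point with $\epsilon=0$, and that point fixes $a/M$. Hence the continuous map $a/M\mapsto\delta_0$ is a bijection from $(0,1]$ onto $(0,\delta_*]$. Eq.~\eqref{kerr} thus defines a universal function $\lambda_{\rm Kerr}(\delta_0)$.

Take any admissible black hole with $\delta_0\le\delta_*$. It lies on the same arc as the Kerr black hole with that rotation. Since $\epsilon\ge0$, Eq.~\eqref{deps} places the Kerr point at a larger value of $p$, unless $\epsilon=0$ and the points coincide. By Eq.~\eqref{dphi}, $\lambda_{\rm Kerr}^2\ge4K^2\varphi$, with equality only for $\epsilon=0$. By Eq.~\eqref{EC}, $\epsilon=0$ means that $m$ is constant for $r\ge r_0$. Using Eq.~\eqref{polar} and $2K\ge\pi$, we arrive at the following test.

\begin{result}\label{res:test}
For an admissible black hole seen at any inclination, either $\delta_0>\delta_*$, which no Kerr black hole allows, or
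\begin{equation}\label{test}
\lambda_{\rm Kerr}(\delta_0)^2-\lambda_0^2\ \ge\ \pi^2r_0\,|m''(r_0)|\ \ge\ 0 .
\end{equation}
In the second case, $\lambda_0=\lambda_{\rm Kerr}(\delta_0)$ if and only if the metric is Kerr for $r\ge r_0$.
\end{result}

Only two dimensionless observables enter the comparison. A value $\lambda_0<\lambda_{\rm Kerr}(\delta_0)$ excludes every Kerr black hole. A value $\lambda_0>\lambda_{\rm Kerr}(\delta_0)$ excludes the entire admissible class.

\subsection{Evaluating the test for M87* and SgrA*}

We finally specialize to the Minkowski core. Eq.~\eqref{four} gives $y\ge1/4$, and so
\begin{equation}
\delta_0\le2K\,\frac{k(3-4k^2)}{1+4k^2}\le\delta_* .
\end{equation}
The second inequality holds because the fraction equals $1/2$ at $k_*$, and its derivative has the sign of $3-24k^2-16k^4$, which is positive for $k\le k_*$. Exactly one Kerr black hole therefore has the same $\delta_0$ and $\tau_0$.

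To bound the gap in Eq.~\eqref{test}, we use $r|m''|=\nu(n+1-\nu)m/r$. Eq.~\eqref{ezb} gives $m(r_0)/r_0>1/3$, and hence $r_0<3M$. It follows that
\begin{equation}
1>\nu(r_0)\ge\bar\nu\equiv\frac{n\,g^nM^\gamma}{(3M)^n},\qquad r_0|m''(r_0)|\ge\frac13\,\bar\nu(n+1-\bar\nu).
\end{equation}
Since $\lambda_{\rm Kerr}+\lambda_0\le2\pi$ by Result \ref{res:convex}, Eq.~\eqref{test} yields
\begin{equation}\label{gap}
\lambda_{\rm Kerr}(\delta_0)-\lambda_0\ge\frac\pi6\,\bar\nu\,(n+1-\bar\nu).
\end{equation}

If $\gamma$ and $n$ are given, the polar orbit alone fixes the remaining parameters. At $r_0$ we have $\nu=\epsilon/\zeta$, and
\begin{equation}\label{lam}
\lambda_0^2=4K^2\Big[\varphi-\frac12(n+1-\nu)\epsilon\Big].
\end{equation}
On the part of an arc of constant $\delta_0$ where $\epsilon\ge0$, Eq.~\eqref{ezb} gives $0\le\nu<1$. Using $d\zeta=-4\,dp-d\epsilon$ and $n\ge2$, we find
\begin{equation}
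\frac{d}{dp}\big[(n+1-\nu)\epsilon\big]=(n+1-2\nu-\nu^2)\frac{d\epsilon}{dp}-4\nu^2<0 .
\end{equation}
The right side of Eq.~\eqref{lam} is therefore strictly increasing once it is positive, so $(\delta_0,\lambda_0)$ determine $(k,p)$. Eq.~\eqref{spin} gives $a$ and $b$, and with $r_0=b\sqrt y$ we obtain
\begin{equation}
M=\frac12\,\zeta\,r_0\,e^{\nu/n},\qquad g^n=\frac{\nu\,r_0^n}{nM^\gamma}.
\end{equation}

\begin{result}\label{res:core}
Every rotating black hole with the Minkowski core \eqref{core} shares $\tau_0$ and $\delta_0$ with exactly one Kerr black hole, and their exponents differ by at least the amount \eqref{gap}. For given $\gamma$ and $n$, the three numbers $(\tau_0,\delta_0,\lambda_0)$ determine $(M,a,g)$ uniquely. This holds at every inclination, including $i=0$.
\end{result}

Table \ref{tab:gap} lists the bound \eqref{gap} for the values of $g$ used in \cite{Guo}. For $(\gamma,n)=(2/3,2)$ and $g=0.48$, the demagnification factor $e^{-\lambda_0}$ between successive subrings exceeds the Kerr prediction by at least $21\%$. No adjustment of the Kerr mass, spin, distance or inclination that preserves the observed $\delta_0$ can reduce this excess.

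\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(\gamma,n)$ & $g=0.3$ & $g=0.4$ & $g=0.48$\\
\hline
$(2/3,2)$ & 1.08 & 1.14 & 1.21\\
$(1,3)$ & 1.02 & 1.06 & 1.10\\
\hline
\end{tabular}
\caption{Lower bounds on $e^{-\lambda_0}/e^{-\lambda_{\rm Kerr}(\delta_0)}$ in units $2M=1$, obtained by substitution in Eq.~\eqref{gap} and rounded down. They hold for every spin that admits a horizon and for every inclination.}
\label{tab:gap}
\end{table}

These ratios are the same for M87* and SgrA*, although the time scales differ. Taking $r=3M$ in Eq.~\eqref{b}, with $m\le M$ and $a\le M$, gives $\tau_0\le\pi b\le3\sqrt3\,\pi M$. This is about $145$ hours for M87* ($M=6.5\times10^9M_\odot$) and $5.4$ minutes for SgrA* ($M=4.0\times10^6M_\odot$).

\section{Conclusion and discussion}\label{sec:end}

We have studied strong lensing by Kerr-like black holes with an unknown mass function, in a class that contains the Minkowski-core, Bardeen and Hayward models for all parameters that admit a horizon.

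Firstly, the time delay is a strictly convex function of the image rotation. This curve and one demagnification exponent determine the spin, the inclination and the mass function on the visible photon shell, and one angle then gives the distance. The conclusion of \cite{Guo} that lensing can tell Minkowski-core black holes from Kerr thus holds without knowledge of any parameter of the lens. It does require more than the equatorial asymptotic positions and leading same-side delays, which some Kerr black hole always reproduces.

Secondly, among admissible black holes with a given rotation $\delta_0\le\delta_*$ at the point of shortest delay, Kerr has the largest demagnification exponent there. For Minkowski cores the deficit has the explicit lower bound \eqref{gap}, uniformly in spin and inclination.

These results have three limitations. The critical parameters describe the limit of high image order, and we have not treated finite-order corrections, source structure or noise. This matters most for Eq.~\eqref{C}, which contains a second derivative of the data. The uniqueness holds within the metrics \eqref{metric}, whereas more general separable metrics contain a further radial function that changes $\lambda$ independently of $\tau$ and $\delta$ \cite{Yan2}. Lastly, the critical parameters sample only the photon shell, so statements about the core rely on analyticity or on a model for $m(r)$. A natural next step is to determine how accurately $\delta_0$ and $\lambda_0$ can be inferred from the first few subrings.

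\end{document}
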